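# Loop torsors and toral torsors: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernousov, Gille and Pianzola compare loop torsors with toral torsors in arbitrary characteristic, for extensions of twisted constant groups by reductive groups. We give short proofs of both implications and of the application to Laurent polynomial rings. For "toral implies loop", we observe that being loop can be tested after dividing by the prime-to-$p$ torsion of a maximal torus. For "loop implies toral", we use an elementary induction over all smooth connected affine groups. Several hypotheses disappear. Two clauses of the original statement are false as written, and we give counterexamples and prove corrected forms.

## 1. Introduction

### 1.1. Notation

Let $k$ be a field of characteristic exponent $p$, and let $\Gamma=\operatorname{Gal}(k_s/k)$. Let $X$ be a geometrically connected noetherian $k$-scheme with a point $a\in X(k)$. A *cover* is a connected finite étale cover. Torsors are right fppf torsors, and ${}_EA$ denotes the twist of $A$ by $E$.

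The point $a$ gives a decomposition $\pi_1(X,a)=\pi_1(X_{k_s},a)\rtimes\Gamma$. We write
$$\Pi=\Delta\rtimes\Gamma,$$
where $\Delta$ is either $\pi_1(X_{k_s},a)$ (the *full case*) or its maximal prime-to-$p$ quotient (the *tame case*). Here "tame" only abbreviates the term "$p'$-geometric" of [CGP].

Let $\widetilde X\to X$ be the pro-cover with group $\Pi$. Sections over $\widetilde X$ always mean sections over some finite subcover. The finite subcovers in the tame case are called *tame covers*. They include the constant field extensions and the Galois covers of degree prime to $p$. In both cases:

* $\widetilde X$ is a connected $k_s$-scheme, with a $\Gamma$-equivariant $k_s$-point $\tilde a$ above $a$.
* Every torsor over $\widetilde X$ under a finite group of order prime to $p$ is trivial, since $\pi_1(\widetilde X)$ is topologically generated by pro-$p$ groups.

A torsor $E$ under a smooth $k$-group $A$ is **$\Pi$-loop** if it is defined by a continuous cocycle $\Pi\to A(k_s)$. Equivalently, some $e\in E(\widetilde X)$ satisfies $\gamma e\in e\,A(k_s)$ for all $\gamma\in\Pi$. We say **loop** in the full case and **tame loop** in the tame case.

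Fix an exact sequence of $k$-groups
$$1\to G\to\widetilde G\to J\to1,$$
with $G$ connected reductive and $J$ twisted constant, possibly infinite. Fix a maximal torus $T\subset G$, and put $N=N_{\widetilde G}(T)$. Let $E$ be a $\widetilde G$-torsor over $X$. Since $J$ is étale, ${}_E\widetilde G$ and ${}_EG$ have the same maximal tori. If one exists, $E$ is **toral**.

### 1.2. The theorems

**Theorem A (toral implies loop).** *Let $\mathcal T$ be a maximal torus of ${}_E\widetilde G$. Then $E$ has a reduction to an $N$-torsor $P$, with ${}_PT\cong\mathcal T$, having the following properties.*

(1) *$P$ is trivial over every cover $Y$ with $\operatorname{Pic}Y=0$ that trivializes $E/G$ and splits $T$ and $\mathcal T$.*

*For (2) and (3), assume:*

$(*)$ *$\mathcal T$ is split by a Galois cover $X'$ of degree $m$ prime to $p$, with $\operatorname{Pic}X'=0$.*

(2) *If $E/G$ is trivialized by a cover, and $(\widetilde G,T)$ is defined over a perfect subfield of $k$, then $P$ and $E$ are loop.*

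(3) *If $E/G$ is trivialized by a tame cover, then $P$ and $E$ are tame loop.*

A loop cocycle for $E$ gives, by conjugation, a cocycle $u$ with values in $\operatorname{Aut}(G_{k_s})$ such that ${}_EG\cong{}_uG$.

**Theorem B (loop implies toral).** *Suppose ${}_EG\cong{}_uG$, where the cocycle $u:\pi_1(X,a)\to\operatorname{Aut}(G_{k_s})$ factors through the group $\Theta$ of a Galois cover $Y$. Let $\overline\Theta\subset\Theta$ be the image of $\pi_1(X_{k_s},a)$. Assume that*

(a) *there is a chain $1=\Theta_0\subset\dots\subset\Theta_d=\overline\Theta$ of normal subgroups of $\Theta$ with cyclic successive quotients;*

(b) *the elements of $\overline\Theta$ act semisimply on $\operatorname{Lie}G_{k_s}$.*

*Then ${}_E\widetilde G$ has a maximal torus that splits over $Y\times_kk_s$.*

**Theorem C (Laurent polynomials).** *Let $X=\operatorname{Spec}k[t_1^{\pm1},\dots,t_r^{\pm1}]$.*

(1) *If $E$ is tame loop, then ${}_E\widetilde G$ has a maximal torus split by a tame Galois cover.*

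(2) *If $E/G$ is trivialized by a tame cover, and ${}_E\widetilde G$ has a maximal torus split by a Galois cover of degree prime to $p$, then $E$ is tame loop.*

### 1.3. Earlier results and what is new

In characteristic zero the comparison is due to Gille and Pianzola [GP]. The best results I know in arbitrary characteristic are Theorems 4.3, 5.11 and 6.1 of [CGP]. All references to [CGP] are to the arXiv version of December 2024, which I have not compared with the journal text.

Theorems B and C contain Theorems 5.11 and 6.1 of [CGP] in full. Theorem 4.3 there assumes that $X$ is affine, integral and normal, and that a Galois cover $Y$ with $\operatorname{Pic}Y=0$ trivializes $E$ and splits $T$. It has three clauses.

* **Clause (iii)** says that $E$ is tame loop if $(*)$ holds and $Y$ is tame. Theorem A(3) is stronger. It drops affineness, integrality, normality and $\operatorname{Pic}Y=0$, and only $E/G$ needs to be trivialized.
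* **Clause (ii)** says that $E$ is loop if $(*)$ holds. **This is false over every imperfect field** (§5). Theorem A(2) proves it over every perfect field. Over an arbitrary field, Theorem A proves it when $\widetilde G$ comes from a perfect subfield. It also proves it when $J(k_s)$ has no $p$-torsion, since then (3) applies.
* **Clause (i)** is A(1) without the condition that $Y$ split $\mathcal T$. That condition is necessary for the conclusion (§5), and the proof in [CGP] uses it tacitly.

The proofs are simpler in the following ways.

*Theorem A.* The proof in [CGP] first makes $P$ isotrivial, using a conjugacy theorem over rings. It then lifts a Weyl group cocycle exactly and compares two twisted nonabelian cohomology sequences. We need neither isotriviality nor an exact lift. By Lemma 2, it is enough that two abelian cohomology classes have order prime to $p$. The use of torsion subgroups of a torus to absorb such classes is classical; see [BS] and especially [CGR, §3].

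*Theorem B.* The proof in [CGP] develops a semilinear Borel–Mostow theorem for weakly restricted Lie algebras, using theorems of Winter. It then passes from Cartan subalgebras to tori. The shortest related argument I know is Serre's [S2, Theorem 3″], for $k$-automorphisms of reductive groups, and I borrow its induction through fixed points and centralizers. That induction stays among reductive groups, so it needs the fixed-point groups to be reductive and of positive dimension (see [St]). Inducting over all smooth connected affine groups replaces these inputs by a density argument and an average, both given in full below.

### 1.4. Standard facts

No result of [CGP] is used. Besides Galois descent and the basic theory of solvable groups, Borel subgroups and roots, we use the following. "Maximal torus" always means geometrically maximal.

**(F1)** A smooth connected affine $k$-group has a maximal torus defined over $k$. In such groups, centralizers of tori are smooth and connected, and surjections map maximal tori onto maximal tori [Bo, 18.2, 11.12, 11.14], [CoGP, A.8.10].

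**(F2)** If a finite étale group $C$ of order prime to $p$ acts on a smooth affine group $A$, then $A^C$ is smooth with Lie algebra $(\operatorname{Lie}A)^C$ [CoGP, A.8.10].

**(F3)** In a reductive group scheme, maximal tori are étale-locally conjugate, are their own centralizers, and have finite étale Weyl groups. The centre is the kernel of $\operatorname{Ad}$. Maximal tori correspond to those of the adjoint quotient by taking preimages [Co, §§3.2–3.3].

**(F4)** The cohomology of a profinite group with coefficients in a discrete module is torsion in positive degrees. Restriction to a closed subgroup of index prime to $p$ is injective on $p$-primary parts [S1, I.2.2, I.2.4].

**(F5)** For $X$ as in Theorem C, the tame pro-cover is $\operatorname{Spec}\bigcup_n k_s[t_1^{\pm1/n},\dots,t_r^{\pm1/n}]$, with $n$ running over the positive integers prime to $p$ [Gi, Remark 4.2].

## 2. Toral torsors are loop

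The open subgroup $N_G(T)$ of $N$ is smooth with identity component $T$. So $N$ is smooth and $W=N/T$ is étale.

A local section $e$ of $E$ gives an isomorphism $\iota_e:G\to{}_EG$. Let $P\subset E$ be the subsheaf of those $e$ with $\iota_e(T)=\mathcal T$. By local conjugacy, $P$ is an $N$-torsor. It is a reduction of $E$, and ${}_PT=\mathcal T$.

**Lemma 1.** *If a cover $Y$ trivializes $E/G$ and splits $T$ and $\mathcal T$, then $P/T$ has a section over $Y$.*

*Proof.* Let $P'\subset P_Y$ be the preimage of a section of $E/G$. It is an $N_G(T)$-torsor, so $P'/T\to Y$ is finite, étale and surjective. Since $Z_G(T)=T$, the map $e\mapsto\iota_e|_T$ embeds $P'/T$ in $\operatorname{Isom}(T_Y,\mathcal T_Y)$, which is a disjoint union of copies of $Y$. Hence every component of $P'/T$ has degree one over $Y$. ∎

The preimage in $P$ of such a section is a $T_Y$-torsor, which is trivial if $\operatorname{Pic}Y=0$. This proves A(1).

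For $n$ prime to $p$, the $n$-torsion subgroup $T[n]$ is finite étale and normal in $N$. Put $N_n=N/T[n]$, and let $P_n=P/T[n]$ be the induced $N_n$-torsor.

**Lemma 2.** *If $P_n$ is $\Pi$-loop, so is $P$.*

*Proof.* Choose $e'\in P_n(\widetilde X)$ with $\gamma e'=e'z'_\gamma$ and $z'_\gamma\in N_n(k_s)$. The preimage of $e'$ in $P$ is a $T[n]$-torsor over $\widetilde X$, so it has a section $e$. Write $\gamma e=ez_\gamma$. The morphism $z_\gamma:\widetilde X\to N_{k_s}$ lands in the fibre over $z'_\gamma$, which is a finite disjoint union of $k_s$-points. As $\widetilde X$ is connected, $z_\gamma\in N(k_s)$. ∎

**Proof of A(2) and A(3).** Take the full $\Pi$ for (2) and the tame $\Pi$ for (3). By Lemma 1 there is a section $\bar e\in(P/T)(\widetilde X)$. Write $\gamma\bar e=\bar e\,w_\gamma$, with $w_\gamma\in W(\widetilde X)=W(k_s)$.

Choose a locally constant lift $x:\Pi\to N(k_s)$ of $w$. Let $\Pi$ act on $T(k_s)$ by $\gamma\cdot t=x_\gamma\gamma(t)x_\gamma^{-1}$. Then
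$$b_{\gamma,\delta}=x_\gamma\,\gamma(x_\delta)\,x_{\gamma\delta}^{-1}\in T(k_s)$$
is a continuous 2-cocycle. Multiplying $x$ on the left by a cochain $c:\Pi\to T(k_s)$ multiplies $b$ by the coboundary $dc$.

*Step 1: the class $[b]$ has order prime to $p$.* Its order is finite by (F4).

In case (2), let $\bar k_0\subset k_s$ be the algebraic closure of the perfect subfield. Since $W(k_s)=W(\bar k_0)$, we can take $x$ with values in $N(\bar k_0)$. Then $[b]$ comes from $H^2(\Pi,T(\bar k_0))$. This group has no $p$-torsion, because $T(\bar k_0)$ is uniquely $p$-divisible.

In case (3), lift $\bar e(\tilde a)$ to a point $e_0\in P_a(k_s)$, which is possible because $T$ is smooth. The formula $\sigma e_0=e_0y_\sigma$ defines a cocycle $y:\Gamma\to N(k_s)$ lifting $w|_\Gamma$. So $[b]$ vanishes on $\Gamma$. The index of $\Gamma$ in $\Pi$ is prime to $p$, and (F4) applies.

*Step 2: divide by $T[n]$.* Let $n$ be the order of $[b]$, and write $b^n=dc$. As $T(k_s)$ is $n$-divisible, we may multiply $x$ by a locally constant $n$-th root of $c^{-1}$. Then $b^n=1$, so $x$ becomes a cocycle in $N_n(k_s)$. It defines a $\Pi$-loop $N_n$-torsor $L$ whose induced $W$-torsor is identified with $P/T$.

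*Step 3: divide by $T[nm]$.* The local isomorphisms $L\to P_n$ inducing the identity of $P/T$ form a torsor $I$ under $\mathcal T/\mathcal T[n]$. Let $L'$ be the $N_{nm}$-torsor induced by $L$. The local isomorphisms $L'\to P_{nm}$ over $P/T$ form the pushforward of $I$ along
$$\mathcal T\cong\mathcal T/\mathcal T[n]\longrightarrow\mathcal T/\mathcal T[nm]\cong\mathcal T.$$
This is the $m$-th power map, so the pushforward has class $m[I]\in H^1(X,\mathcal T)$.

By $(*)$ we have $H^1(X',\mathcal T)=0$. Restriction to $X'$ followed by the norm is multiplication by $m$, so $m[I]=0$. Thus $P_{nm}\cong L'$ is $\Pi$-loop. By Lemma 2 so is $P$, and hence so is $E$. ∎

## 3. Loop torsors are toral

The next lemma is classical; compare [St, §10] and [Wi]. Its density argument goes back to Gantmacher.

**Lemma 3.** *Let $A$ be a smooth connected affine group over $\bar k$, and let $s$ be an automorphism of finite order $n$ prime to $p$. If $F=(A^s)^\circ$ is unipotent, then $A$ is solvable.*

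*Proof.* In $A\rtimes\langle s\rangle$, consider the map
$$A\times F\to As,\qquad(g,f)\mapsto gfsg^{-1}.$$
Identifying $As$ with $A$, its differential at $(1,1)$ is $(v,v')\mapsto(1-s)v+v'$. This is surjective, because $s$ is diagonalizable on $\operatorname{Lie}A$ with fixed space $\operatorname{Lie}F$. So the map is dominant. Now $(gfsg^{-1})^n=gf^ng^{-1}$ is unipotent, and unipotence is a closed condition. Hence *$y^n$ is unipotent for every $y\in As$.*

This property passes to the semisimple quotient $\bar A$ of $A$ by its radical. Choose a Borel subgroup $B\subset\bar A$ and a maximal torus $S\subset B$. Since such pairs are conjugate, some $y\in\bar As$ normalizes both. For any such $y$, the unipotent element $y^n\in\bar A$ normalizes $B$ and $S$. It therefore lies in $S$ and equals $1$.

The sum $\lambda:\mathbb G_m\to S$ of the positive coroots is fixed by $y$. Applying the last observation to $y$ and to $\lambda(t)y$ gives
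$$\lambda(t)^n=(\lambda(t)y)^n=1\quad\text{for all }t\in\bar k^\times.$$
So $\lambda$ is trivial, there are no roots, and $\bar A=1$. ∎

**Proposition 4.** *Let a finite étale $k$-group $H$ of order prime to $p$ act on a smooth connected affine $k$-group $A$. Suppose there is a chain $1=H_0\subset\dots\subset H_d=H$ of normal $k$-subgroups of $H$ whose successive quotients are cyclic over $k_s$. Then $A$ has an $H$-stable maximal $k$-torus.*

*Proof.* We induct on $\dim A$. A commutative $A$ has a unique maximal torus, so assume $A$ is not commutative. Passing to a quotient of $H$, assume the action is faithful. If $H=1$, use (F1).

Otherwise let $C$ be the first nontrivial $H_i$. By (F2), $F=(A^C)^\circ$ is a smooth connected $H$-stable $k$-subgroup, and $F\ne A$. By induction it has an $H$-stable maximal $k$-torus $S$.

*Case $S\neq1$.* By induction $Z_A(S)/S$ has an $H$-stable maximal $k$-torus. Its preimage is an $H$-stable maximal torus of $Z_A(S)$, hence of $A$.

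*Case $S=1$.* Then $F$ is unipotent, so $A$ is solvable by Lemma 3. Let $V$ be the last nontrivial term of its derived series. It is smooth, connected, commutative, unipotent and $H$-stable. By induction $A/V$ has an $H$-stable maximal $k$-torus $Q$. A maximal $k$-torus of the preimage of $Q$ meets $V$ trivially, so it maps isomorphically onto $Q$. This gives a $k$-homomorphism $\sigma:Q\to A$ lifting the inclusion $Q\subset A/V$.

Over $k_s$, all such lifts form a principal homogeneous set under the abelian group $Z^1(Q,V)$ of algebraic crossed homomorphisms. The groups $H(k_s)$ and $\Gamma$ act compatibly on both. Multiplication by $|H|$ is an automorphism of $V$, hence of $Z^1(Q,V)$. So there is a unique lift $\sigma_0$ with
$$\sum_{h\in H(k_s)}(h\sigma h^{-1}-\sigma_0)=0.$$
Both $H(k_s)$ and $\Gamma$ permute the family $(h\sigma h^{-1})_h$, so both fix $\sigma_0$. Thus $\sigma_0(Q)$ is an $H$-stable $k$-torus. It is maximal, since $A$ and $A/V$ have the same rank. ∎

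**Proof of Theorem B.** Let the full group $\Pi=\Delta\rtimes\Gamma$ act semilinearly on $G_{k_s}$ by $\gamma\mapsto u_\gamma\circ\gamma$. The action of $\Gamma$ defines a $k$-form $G'$ of $G$, as in [GP, §3.3]. The group $\Delta$ acts $k_s$-linearly, through $\overline\Theta$.

Let $H$ be the image of $\overline\Theta$ in $\operatorname{GL}(\operatorname{Lie}G')(k_s)$. Its order is prime to $p$ by (b). By (a), $H$ and the images $H_i$ of the $\Theta_i$ are $\Gamma$-stable, so they define finite étale $k$-groups. The identity
$$\operatorname{Ad}(u_\delta(g))=du_\delta\circ\operatorname{Ad}(g)\circ du_\delta^{-1}\qquad(\delta\in\Delta)$$
shows that $\Delta$ acts on the adjoint group $\operatorname{Ad}(G')$ through $H$.

Proposition 4 gives an $H$-stable maximal $k$-torus of $\operatorname{Ad}(G')$. Its preimage $S\subset G_{k_s}$ is a maximal torus stable under both $\Delta$ and $\Gamma$.

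The group scheme ${}_uG$ is obtained from $G_{k_s}\times_{k_s}\widetilde X$ by descent along the diagonal action of $\Pi$. So $S\times_{k_s}\widetilde X$ descends to a maximal torus $\mathcal T$ of ${}_uG$. The torus $S$ is split, and $\Delta_Y=\ker(\Delta\to\Theta)$ acts trivially on it. Hence $\mathcal T$ splits over $\widetilde X/\Delta_Y$. Finally, $Y\times_kk_s$ is a disjoint union of copies of $\widetilde X/\Delta_Y$. ∎

## 4. Laurent polynomial rings

**Proof of Theorem C.** (1) By (F5), a tame loop cocycle factors through the Galois group
$$\Theta=\mu_n(l)^r\rtimes\operatorname{Gal}(l/k)$$
of some $Y=\operatorname{Spec}l[t_1^{\pm1/n},\dots,t_r^{\pm1/n}]$. Here $n$ is prime to $p$, and $l/k$ is finite Galois and contains $\mu_n(k_s)$. The subgroups $\mu_n(l)^i$ give condition (a) of Theorem B. Condition (b) holds because $n$ is prime to $p$. The resulting torus splits over $Y\times_kk_s$, hence over $Y$ once $l$ is enlarged.

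(2) By A(3), it suffices to show that every tame cover $X'=\operatorname{Spec}R'$ has trivial Picard group. By (F5), $R'$ is the ring of invariants of an open subgroup of $\Pi$ in $\bigoplus_qk_st^q$, where $q\in\mathbb Q^r$ has denominators prime to $p$.

Each line $k_st^q$ is $\Pi$-stable. So $R'$ is graded, its nonzero homogeneous elements are units, and its degree zero part is a field $l$. The degrees that occur form a subgroup of $\mathbb Q^r$. It contains $\mathbb Z^r$ with finite index, because $X'\to X$ is finite, so it is free of rank $r$. Choosing homogeneous elements whose degrees form a basis exhibits $R'$ as a Laurent polynomial ring over $l$. Hence $\operatorname{Pic}X'=0$. ∎

If $\Gamma$ has order prime to $p$, every tame Galois cover has degree prime to $p$. The two parts then give the equivalence stated in [CGP, Corollary 6.3].

## 5. Counterexamples to the uncorrected clauses

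This section is not used in the proofs above.

**Clause (i) of [CGP, Theorem 4.3].** If an $N$-torsor $P$ is trivial over $Y$ and $T_Y$ is split, then ${}_PT$ is split over $Y$. So the extra condition in A(1) is necessary. It does not follow from the other hypotheses: take $X=Y=\operatorname{Spec}\mathbb R$, $\widetilde G=\mathrm{SL}_2$, $T$ diagonal, $E$ trivial and $\mathcal T=\mathrm{SO}_2$.

**Clause (ii).**

**Proposition 5.** *Let $k$ be imperfect. There exist an extension $1\to\mathbb G_m\to\widetilde G\to\mathbb Z/p\to1$ of commutative $k$-groups, a Galois cover $Y\to X$ of smooth affine geometrically integral $k$-varieties, and a $\widetilde G$-torsor $E$ over $X$, such that*
$$X(k)\ne\emptyset,\qquad\operatorname{Pic}X=\operatorname{Pic}Y=0,\qquad E_Y\text{ is trivial},$$
*and $E$ is not loop.*

Here ${}_E\widetilde G=\widetilde G_X$ has the split maximal torus $\mathbb G_m$. So all hypotheses of clause (ii) hold, with $X'=X$.

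*Proof.* Choose $c\in k\setminus k^p$. Then $c\notin k_s^p$. Let $g\in\operatorname{GL}_p(k)$ be the companion matrix of $x^p-c$, so that $g^p=c$. Put
$$\widetilde G=\bigsqcup_{i=0}^{p-1}\mathbb G_m\,g^i\subset\operatorname{GL}_p.$$
The group $\widetilde G(k_s)$ has no element of order $p$. Indeed, $(tg^i)^p=t^pc^i=1$ forces $i=0$, and then $t=1$.

In the variety $\{v_0v_1\cdots v_{p-1}=c\}\cong\mathbb G_m^{p-1}$, let $Y_0$ be the nonempty affine open set where the $v_i$ are distinct. The group $C=\langle\tau\rangle\cong\mathbb Z/p$ acts freely on it by $\tau(v_i)=v_{i+1}$, with indices modulo $p$. Put $X_0=Y_0/C$.

The ring $k[Y_0]$ is factorial, $k[Y_0]^\times/k^\times$ is finitely generated, and $\operatorname{Hom}(C,k^\times)=0$. Hence $\operatorname{Pic}X_0=H^1(C,k[Y_0]^\times)$ is finite. Choose a nonempty affine open $X\subset X_0$ on which these finitely many line bundles are trivial. Since $X_0$ is smooth, $\operatorname{Pic}X=0$. The preimage $Y$ of $X$ is open in $\mathbb G_m^{p-1}$, so $\operatorname{Pic}Y=0$. As $k$ is infinite, $Y$ and $X$ have rational points.

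The element $gv_0^{-1}\in\widetilde G(Y)$ has norm $g^p/(v_0\cdots v_{p-1})=1$. So $\tau\mapsto gv_0^{-1}$ defines a cocycle of $C$. It gives a torsor $E$ that is trivial over $Y$, with $E/\mathbb G_m\cong Y$.

Suppose $E$ were defined by a continuous cocycle $z:\pi_1(X,a)\to\widetilde G(k_s)$. On $\pi_1(X_{k_s},a)$, the map $z$ is a homomorphism with finite image. This image surjects onto $\mathbb Z/p$, because $Y$ is geometrically connected. It therefore contains an element of order $p$, a contradiction. ∎

Together with A(2), this shows that clause (ii) holds over a field $k$ **if and only if $k$ is perfect**. The gap in [CGP] is in Step 1 of §4.2, where the point $\tilde a$ is taken to be equivariant under all of $\pi_1(X,a)$. It is equivariant only under $\Gamma$. As §2 shows, that is enough in the tame case.
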